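\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Simple $U(\mathfrak h)$-free modules]{Classification of simple $U(\mathfrak h)$-free modules over $\mathfrak{sl}(2)$}
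\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple $\mathfrak{sl}(2)$-modules that are free of finite rank over $U(\mathfrak h)$. In every rank we give a normal form that is unique up to an explicit finite-dimensional group, a simplicity criterion, and a complete isomorphism invariant. For modules that are regular at infinity the group reduces to the diagonal torus. In rank $2$ we obtain an explicit list, without repetitions, of all simple modules, whether or not they are of scalar type.
\end{abstract}

\maketitle

\section{Introduction}

Simple modules over $\mathfrak{sl}(2)$ fall into two classes. Either a Cartan subalgebra $\mathfrak h=\C h$ acts diagonalizably, and the module belongs to a short classical list (see \cite{Ma}), or $U(\mathfrak h)=\C[h]$ acts without torsion. Block \cite{Bl} matched the modules of the second class with the similarity classes of irreducible difference operators. His theorem does not say which operators are irreducible or which are similar.

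Much recent work concerns the modules that are free of finite rank over $U(\mathfrak h)$. Nilsson \cite{Ni} classified those of rank $1$, and simple modules of higher rank were constructed in \cite{BSh,GNZ2,MP}, among others. Grantcharov, Nguyen and Zhao \cite{GNZ1} classified the simple modules of rank $2$ of \emph{scalar type}, for which the matrix of $f$ has a scalar Smith normal form. They set the classification of all simple modules of rank $2$ as a goal, and singled out rank $n\ge3$ as a challenge. Their paper \cite{GNZ2} determines the finite-dimensional quotients in every rank. Without freeness, explicit classifications are known in rank $1$ \cite{GKM} and for modules of rank $n$ graded by $\Z/n\Z$ \cite{MX}.

In this paper we treat all ranks and all Smith normal forms. A free module with a given central character is determined by the polynomial matrix $F$ of $f$, up to the \emph{$\sigma^{-1}$-similarity} $F\mapsto P(h)^{-1}FP(h+1)$, where $P\in\GL_n(\C[h])$. The analysis of this relation in \cite{GNZ1} rests on Cohn's standard form in $\GL_2(\C[h])$. We use instead the behavior of $F$ at $h=\infty$. It yields a canonical filtration of the module by finite-dimensional subspaces. Homomorphisms preserve the filtration, and one fixed step of it meets every nonzero submodule. The results are as follows.

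\smallskip\noindent{\bf (1) Simplicity and isomorphisms in arbitrary rank.}
Every module has a basis, with real weights $w_1\le\dots\le w_n$, for which the pair $(F,w)$ is \emph{reduced}. This is a condition on the eigenvalues and spectral projections of a single matrix (Definition~\ref{def-red}). The module is simple if and only if one explicit determinant is nonzero and it has no finite-dimensional quotient, which is a rank condition. Two reduced pairs give isomorphic modules if and only if they have the same $w$ and lie in one orbit of the finite-dimensional group
\[
G_w=\{P\in\GL_n(\C[h]) : \deg P_{ij}\le w_j-w_i\}.
\]
A difference operator given by Cramer's rule is a complete invariant of a simple module (Theorem~\ref{main}). The same classification holds for all simple torsion-free modules (Theorem~\ref{thm-tf}).

\smallskip\noindent{\bf (2) Explicit lists.}
In any rank, a module whose exponents at infinity are unramified and have distinct leading terms has a \emph{standard form}. It is defined by inequalities on minors and is unique up to conjugation by a constant diagonal matrix (Theorem~\ref{thm-std}). In rank $2$ we list all simple modules in four families, each module occurring once (Theorem~\ref{thm-rank2}). The modules of \cite{GNZ1} lie in the first family.

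\smallskip
For the remaining modules of rank $n\ge3$ the answer is the one in (1), and not a list with free parameters. Such a list in all ranks would include a list of the irreducible pairs of matrices up to simultaneous conjugation (Proposition~\ref{wild}).

The main outside input is the formal classification of difference systems \cite{Tu,Pr,PS}. Our filtration is a difference analogue of the Deligne--Malgrange lattice; filtrations of this kind appear in \cite{Mo}. Exponents at infinity are used to bound degrees in algorithms for recurrences \cite{Ho}. Normalizing a basis at infinity in order to select a small vector is used for differential equations in \cite{IH}. The standard form adapts Popov's normal form of polynomial matrices \cite{Po}.

Section~\ref{s-prelim} collects the preliminaries, and Section~\ref{s-red} introduces reduced pairs. Section~\ref{s-main} contains the classification in arbitrary rank. Sections~\ref{s-std} and~\ref{s-two} give the standard form and the list in rank $2$. Section~\ref{s-tf} treats torsion-free modules.

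\section{Preliminaries}\label{s-prelim}

\subsection{Conventions and notation}
We use a basis of $\mathfrak{sl}(2)$ with $[h,e]=e$, $[h,f]=-f$ and $[e,f]=2h$. Put $R=\C[h]$, let $\sigma$ be the shift $h\mapsto h-1$, and write $A^+=\sigma^{-1}(A)=A(h+1)$. Matrices $F$ and $F'$ are \emph{$\sigma^{-1}$-similar over} a ring $\mathcal A$ if $F'=P^{-1}FP^+$ for some $P\in\GL_n(\mathcal A)$. The word \emph{conjugate} refers to ordinary conjugation.

On a simple module, the Casimir element $(2h+1)^2+4fe$ acts by a scalar $(2\alpha-1)^2$ with $\re\alpha\ge\frac12$. We fix $\alpha$ and consider only modules with this central character. On them
\[
fe=-\chi,\qquad\text{where}\quad \chi=(h-\alpha+1)(h+\alpha).
\]

\subsection{$U(\mathfrak h)$-free modules of finite rank}
Call $F\in\Mat_n(R)$ \emph{admissible} if $\det F\ne0$ and $\chi F^{-1}\in\Mat_n(R)$. Then
\[
f\cdot v=Fv^+,\qquad e\cdot v=-\sigma(\chi F^{-1}v)
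\]
define a module $M(F)$ on $R^n$. Since $fe=-\chi$, every $U(\mathfrak h)$-free module of rank $n$ has this form, and the homomorphisms $M(F')\to M(F)$ are the polynomial matrices $P$ with $FP^+=PF'$; see \cite[Section~1]{GNZ2}.

For any $F\in\GL_n(\C(h))$, the same formula for $f$ makes $V(F)=\C(h)^n$ a module over the skew Laurent polynomial ring $\cB=\C(h)[f^{\pm1};\sigma^{-1}]$. Its submodules are the $f$-stable subspaces, and $\mathfrak{sl}(2)$ acts on it with $e=-f^{-1}\chi$. We call $F$ \emph{irreducible} if $V(F)$ is a simple $\cB$-module.

Finite-dimensional quotients were determined in \cite[Section~3]{GNZ2}. We prove the criterion in the form that we need.

\begin{lemma}\label{lem-quot}
Let $F$ be admissible. Then $M(F)$ is simple if and only if $F$ is irreducible and
\begin{equation}\label{eq-rank}
2\alpha-1\notin\Z_{\ge1}\quad\text{or}\quad
\rk\bigl(F(-\alpha)F(1-\alpha)\cdots F(\alpha-1)\bigr)=\rk F(-\alpha).
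\end{equation}
\end{lemma}

\begin{proof}
A proper nonzero submodule of $V(F)$ meets $M(F)$ in a proper nonzero submodule. If $F$ is irreducible, every nonzero submodule of $M(F)$ has rank $n$, hence finite codimension. So we must show that \eqref{eq-rank} fails exactly when $M(F)$ has a finite-dimensional simple quotient.

Such a quotient has dimension $m=2\alpha-1$, so assume $m\in\Z_{\ge1}$. It exists if and only if some nonzero linear form $\phi$ on $M(F)$ satisfies $\phi h=(\alpha-1)\phi$, $\phi f=0$ and $\phi e^m=0$. The first equation says that $\phi(v)=u\,v(\alpha-1)$ for a row vector $u$. With $E=\chi F^{-1}$, the other two become
\[
uF(\alpha-1)=0,\qquad uE(\alpha-2)\cdots E(1-\alpha)E(-\alpha)=0 .
\]
The matrix $C=F(1-\alpha)\cdots F(\alpha-2)$ is invertible (it is $I$ if $m=1$), and the last equation reads $uC^{-1}E(-\alpha)=0$. As $-\alpha$ is a simple root of $\chi$, the Smith form shows that the left kernel of $E(-\alpha)$ is the row space of $F(-\alpha)$. Thus we need a nonzero $u$ in the row space of $F(-\alpha)C$ with $uF(\alpha-1)=0$. It exists if and only if \eqref{eq-rank} fails.
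\end{proof}

\subsection{Series at infinity}
Let $\K$ be the field of series $y=\sum_{s\in\R}y_sh^s$ that have, for every $s_0$, only finitely many nonzero terms with $s>s_0$. Let $\deg y$ be the largest exponent in $y$, with $\deg0=-\infty$. The field $\K$ is complete, with valuation ring $\cO=\{y:\deg y\le0\}$. It contains $\Bbbk=\C((h^{-1}))$ and its algebraic closure, the field of Puiseux series. The degree of a matrix is the largest degree of an entry. We write $O(h^s)$ for a term of degree $\le s$, and $o(h^s)$ for a term of degree $<s$.

The shift acts on $\K$ by $(h^s)^+=h^s(1+h^{-1})^s$. It commutes with the automorphism $\gamma\colon h^s\mapsto \exp(2\pi i s)h^s$, whose fixed field is $\Bbbk$.

For $g=ch^s(1+u)$ with $c\in\C^*$ and $\deg u<0$, let $\res g$ be the coefficient of $h^{-1}$ in $\log(1+u)$, and put
\[
\rho(g)=\re(\res g).
\]
These are $\gamma$-invariant homomorphisms from $\K^*$ to $\C$ and to $\R$. For example, $\res(a_0h^\ell+a_1h^{\ell-1}+\cdots)=a_1/a_0$ for a polynomial of degree $\ell$. For $y\ne0$ we have
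\begin{equation}\label{eq-res}
y^+/y=1+(\deg y)h^{-1}+o(h^{-1}),\qquad \res(y^+/y)=\deg y.
\end{equation}
We write $g\approx g'$ if $g/g'=1+O(h^{-1})$.

\begin{theorem}[\cite{Tu,Pr}; see {\cite[Chapter~6]{PS}}]\label{formal}
Every $F\in\GL_n(\Bbbk)$ is $\sigma^{-1}$-similar, over the field of Puiseux series, to a block diagonal matrix with blocks $g\,(I+h^{-1}N+O(h^{-2}))$, where $g\neq0$ is a Puiseux series and $N$ is a constant nilpotent matrix.
\end{theorem}

\section{Reduced pairs}\label{s-red}

\begin{definition}
A matrix $X\in\GL_n(\K)$ is \emph{normal} if
\[
X=D\,(I+h^{-1}N+o(h^{-1})),\qquad D=\diag(g_1,\dots,g_n),
\]
where $N$ is constant and strictly upper triangular, and $\rho(g_i)=0$ for all $i$. We call the $g_i$ the \emph{exponents} of $X$.
\end{definition}

In Theorem~\ref{formal} we may triangularize each $N$ and multiply the basis vectors of its block by $h^{-\rho(g)}$. By \eqref{eq-res}, every $F\in\GL_n(\Bbbk)$ is therefore $\sigma^{-1}$-similar over $\K$ to a normal matrix.

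\begin{lemma}\label{rigid}
Let $X$ and $X'$ be normal, possibly of different sizes, with exponents $g_j$ and $g_i'$. Let $T\neq0$ be a matrix over $\K$ with $X'T^+=TX$. Then $\deg T=0$, and $g_j\approx g_i'$ whenever $\deg T_{ij}=0$. If $T$ is invertible, then $T\in\GL_n(\cO)$, and the exponents of $X$ and $X'$ agree up to order and $\approx$.
\end{lemma}

\begin{proof}
Write $T=h^\nu C+o(h^\nu)$ with $C\ne0$ constant. Then $T^+=T+\nu h^{\nu-1}C+o(h^{\nu-1})$, and so
\begin{align*}
D'^{-1}TD&=(I+h^{-1}N'+o(h^{-1}))\,T^+\,(I+h^{-1}N+o(h^{-1}))^{-1}\\
&=T+h^{\nu-1}(\nu C+N'C-CN)+o(h^{\nu-1}).
\end{align*}
The $(i,j)$ entry on the left is $(g_j/g_i')T_{ij}$. Hence $C_{ij}\ne0$ implies $g_j\approx g_i'$. Among the pairs with $C_{ij}\ne0$, take $i$ maximal and then $j$ minimal. For this pair $(N'C)_{ij}=(CN)_{ij}=0$, so $g_j/g_i'=1+\nu h^{-1}+o(h^{-1})$. Therefore $\nu=\rho(g_j)-\rho(g_i')=0$.

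If $T$ is invertible, this applies to $T^{-1}$ as well. Then $\det C\ne0$, and a nonzero term of $\det C$ matches the exponents.
\end{proof}

For $F\in\GL_n(\C(h))$ and $w\in\R^n$, put $h^w=\diag(h^{w_1},\dots,h^{w_n})$ and
\[
F^w=h^wF\,(h+1)^{-w}.
\]
This matrix is $\sigma^{-1}$-similar to $F$ over $\K$. It is conjugate to $F(1+h^{-1})^{-w}\in\GL_n(\Bbbk)$, so its eigenvalues are Puiseux series. For an eigenvalue $\xi$, let $\Pi_\xi$ be the spectral projection of $F^w$ belonging to the set of eigenvalues $\xi'\approx\xi$.

\begin{definition}\label{def-red}
The pair $(F,w)$ is \emph{reduced} if every eigenvalue $\xi$ of $F^w$ satisfies
\[
\rho(\xi)=0,\qquad \deg\Pi_\xi\le0,\qquad \deg\bigl((F^w-\xi I)\Pi_\xi\bigr)\le\deg\xi-1.
\]
\end{definition}

Taking the product of the eigenvalues, we see that a reduced pair satisfies
\begin{equation}\label{eq-fuchs}
w_1+\dots+w_n=\rho(\det F).
\end{equation}

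\begin{lemma}\label{lem-red}
The following are equivalent:
\begin{enumerate}
\item[(i)] $(F,w)$ is reduced;
\item[(ii)] $F^w$ is conjugate under $\GL_n(\cO)$ to a normal matrix;
\item[(iii)] $F^w$ is $\sigma^{-1}$-similar over $\cO$ to a normal matrix.
\end{enumerate}
In this case the eigenvalues of $F^w$ agree with the exponents of the normal matrix, up to order and $\approx$.
\end{lemma}

\begin{proof}
For $Q\in\GL_n(\cO)$ we have $Q^{-1}Q^+=I+o(h^{-1})$, so (ii) and (iii) are equivalent. We also note that the eigenvalues of a matrix
\begin{equation}\label{eq-block}
g\,(I+h^{-1}B+o(h^{-1})),\qquad B\text{ constant},
\end{equation}
when they lie in $\K$, are $g(1+\beta h^{-1}+o(h^{-1}))$, where $\beta$ runs over the eigenvalues of $B$. This follows by reducing a characteristic polynomial modulo the maximal ideal of $\cO$.

Assume (i). The projections $\Pi_\xi$ split $\cO^n$ into free summands, and on each of them $F^w$ has the form \eqref{eq-block} with $g=\xi$. Choose the basis so that $B$ is upper triangular. Its diagonal entries have real part $0$, because $\rho$ vanishes on the eigenvalues. Moving them into the factor $D$ gives (ii).

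Assume (ii), and write the normal matrix as $D(I+Z)$, so that $\deg Z\le-1$. Write $Z=Z_0+Z_1$, where $Z_1$ consists of the entries $(i,j)$ with $g_i\not\approx g_j$. Choose $0<\eta\le1$ with $\deg(g_j/g_i-1)\ge\eta-1$ for all these pairs. Put $S_{ij}=(Z_1)_{ij}/(g_j/g_i-1)$ for these pairs, and $S_{ij}=0$ otherwise. Then $D^{-1}SD=S+Z_1$ and $\deg S\le\deg Z_1+1-\eta$. We get
\begin{equation}\label{eq-iter}
\begin{gathered}
(I+S)^{-1}D(I+Z)(I+S)=D(I+\tilde Z),\\
\tilde Z=(I+S+Z_1)^{-1}(Z_0+ZS),
\end{gathered}
\end{equation}
and $\deg(\tilde Z-Z_0)\le\deg Z_1-\eta$. Iteration therefore converges. It conjugates the matrix under $\GL_n(\cO)$ to $D(I+Z_0+o(h^{-1}))$ with all entries between different $\approx$-classes equal to zero. Each diagonal block has the form \eqref{eq-block} with $B$ triangular, and its eigenvalues are the $g_i(1+o(h^{-1}))$ with $g_i$ in the class. This proves (i) and the last assertion.
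\end{proof}

\begin{proposition}\label{exist}
Every $F\in\GL_n(\C(h))$ is $\sigma^{-1}$-similar over $R$ to a matrix $F'$ such that $(F',w)$ is reduced for some $w_1\le\dots\le w_n$.
\end{proposition}

\begin{proof}
Choose $Y\in\GL_n(\K)$ with $X=Y^{-1}FY^+$ normal, and put $\|v\|=\deg(Y^{-1}v)$ for $v\in\K^n$. The matrix $\gamma(X)=\gamma(Y)^{-1}F\gamma(Y)^+$ is also normal. By Lemma~\ref{rigid}, $Y^{-1}\gamma(Y)\in\GL_n(\cO)$, and hence $\|\gamma(v)\|=\|v\|$.

Since $\|v\|\ge\deg v-\deg Y$, the vectors of $R^n$ with $\|v\|\le t$ form a finite-dimensional space for each $t$. On this space $\|\cdot\|$ takes finitely many values. So there is a basis $p_1,\dots,p_n$ of $R^n$ for which the sum of the numbers $w_j=\|p_j\|$ is minimal. Order it so that the $w_j$ are nondecreasing, and let $P$ have columns $p_j$. Then $Q=Y^{-1}Ph^{-w}$ has entries in $\cO$.

Suppose that $Q\notin\GL_n(\cO)$. Then some $u=\sum_jc_jh^{-w_j}p_j$, with $c_j\in\C$ not all zero, has $\|u\|<0$. The vectors with $\|u\|<0$ form a $\gamma$-stable space over $\C$, and $h^{-w_j}p_j$ is an eigenvector of $\gamma$ with eigenvalue $\exp(-2\pi iw_j)$. So we may assume that the $w_j$ with $c_j\ne0$ are congruent modulo $\Z$. Let $k$ be the largest index with $c_k\ne0$. Replacing $p_k$ by $h^{w_k}u\in R^n$ gives a basis with a smaller sum, a contradiction.

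Thus $Q\in\GL_n(\cO)$. For $F'=P^{-1}FP^+$ we have $(F')^w=Q^{-1}XQ^+$, and Lemma~\ref{lem-red} applies.
\end{proof}

\begin{proposition}\label{hom}
Let $(F,w)$ and $(F',w')$ be reduced, possibly of different sizes. If $P$ is a matrix over $\C(h)$ with $FP^+=PF'$, then $\deg P_{ij}\le w_j'-w_i$ for all $i,j$.
\end{proposition}

\begin{proof}
The matrix $T=h^wPh^{-w'}$ satisfies $F^wT^+=T(F')^{w'}$. By Lemmas~\ref{lem-red} and~\ref{rigid}, $\deg T\le0$.
\end{proof}

\section{Simple modules of arbitrary rank}\label{s-main}

\subsection{Simplicity criterion}
Let $(F,w)$ be reduced. For $t\in\R$ put
\[
W_t=\{v\in R^n:\deg v_i+w_i\le t\text{ for all }i\},\qquad m=\dim_\C W_t .
\]
If $m>0$, list the monomial basis of $W_t$ as a single vector $\mathbf v\in V(F)^{\oplus m}=\C(h)^{nm}$, and set
\[
\Delta_t(F,w)=\det\bigl(\mathbf v,\;f\mathbf v,\;\dots,\;f^{nm-1}\mathbf v\bigr).
\]
Here $f^k$ acts on each component by $v\mapsto F(h)\cdots F(h+k-1)\,v(h+k)$.

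\begin{lemma}\label{dense}
Let $F$ be irreducible, and let the components of $\mathbf v\in V(F)^{\oplus m}$ be linearly independent over $\C$. Then $\mathbf v,f\mathbf v,\dots,f^{nm-1}\mathbf v$ is a basis of $V(F)^{\oplus m}$ over $\C(h)$.
\end{lemma}

\begin{proof}
An endomorphism $T$ of $V(F)$ satisfies $T^+=F^{-1}TF$, so its characteristic polynomial has constant coefficients. Thus $T-cI$ is singular for some $c\in\C$, and $T=cI$ by Schur's lemma. By the Jacobson density theorem, $\mathbf v$ generates $V(F)^{\oplus m}$. If $f^k\mathbf v$ is a linear combination of $\mathbf v,\dots,f^{k-1}\mathbf v$, then these vectors span a submodule, so $k\ge nm$.
\end{proof}

\begin{proposition}\label{irred}
Let $(F,w)$ be reduced, and let $q\ne0$ be a polynomial such that $qF$ and $qF^{-1}$ have entries in $R$. Put $t=\sum|\re z|$, summed over the roots $z$ of $q$ with multiplicity. Then every nonzero submodule of $V(F)$ contains a nonzero vector of $W_t$. Moreover, $F$ is irreducible if and only if $\Delta_t(F,w)\ne0$.
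\end{proposition}

\begin{proof}
Let $V'$ be a submodule of dimension $r>0$. Then $V'\cap R^n$ is a direct summand of $R^n$. By Proposition~\ref{exist} it has a basis in which the matrix $F'$ of $f$ belongs to a reduced pair $(F',w')$ with $w_1'\le\dots\le w_r'$. Completing this basis to a basis of $R^n$ makes $F$ block triangular, with $F'$ as a diagonal block. So $qF'$ and $qF'^{-1}$ are polynomial. The order of $\det F'$ at any point $z$ is then at most $r\operatorname{ord}_zq$ in absolute value. Since $\rho(h-z)=-\re z$, formula \eqref{eq-fuchs} gives
\[
rw_1'\le\rho(\det F')\le rt .
\]
By Proposition~\ref{hom}, applied to the inclusion of $V'$, the first basis vector lies in $W_t$.

If $F$ is irreducible, then $\Delta_t\ne0$ by Lemma~\ref{dense}. Conversely, if $\Delta_t\ne0$, then $\mathbf v$ generates $V(F)^{\oplus m}$. Every nonzero vector of $W_t$ is the image of $\mathbf v$ under a surjection $(u_i)\mapsto\sum c_iu_i$ onto $V(F)$, with $c_i\in\C$. So it generates $V(F)$, and $F$ is irreducible by the first assertion.
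\end{proof}

For admissible $F$ we may take $q=\chi$, and then $t$ equals
\[
t_\alpha=|\re\alpha|+|1-\re\alpha| .
\]

\subsection{Isomorphism theorem and the group $G_w$}
In this subsection all weight vectors are nondecreasing. The group $G_w$ of the introduction is the unit group of the finite-dimensional algebra of polynomial matrices $P$ with $h^wPh^{-w}\in\Mat_n(\cO)$. For instance, $G_0=\GL_n(\C)$. By Lemma~\ref{lem-red}, $G_w$ acts by $\sigma^{-1}$-similarity on the set of matrices $F$ for which $(F,w)$ is reduced.

\begin{proposition}\label{iso}
Let $(F,w)$ and $(F',w')$ be reduced, and let $F'=P^{-1}FP^+$ with $P\in\GL_n(R)$. Then $w=w'$ and $P\in G_w$.
\end{proposition}

\begin{proof}
Proposition~\ref{hom}, applied to $P$ and $P^{-1}$, gives $h^wPh^{-w'}\in\GL_n(\cO)$. The determinant of this matrix has degree $0$, so $\sum w_i=\sum w_i'$. Some term of the determinant has degree $0$, so there is a permutation $s$ with $\deg P_{i,s(i)}=w'_{s(i)}-w_i$ for all $i$. These numbers are nonnegative and have sum $0$. Hence $w=w'$, and then $P\in G_w$.
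\end{proof}

\begin{definition}\label{def-L}
Let $(F,w)$ be reduced, with $F$ irreducible. The space $W_{w_1}$ is spanned by the standard basis vectors of weight $w_1$; let $m$ be their number. We denote by $\cL(F,w)\in\C(h)[f]$ the monic operator of degree $nm$ that annihilates $W_{w_1}$.
\end{definition}

By Lemma~\ref{dense} this operator exists and is unique, its coefficients are given by Cramer's rule, and
\begin{equation}\label{eq-L}
\cB/\cB\,\cL(F,w)\simeq V(F)^{\oplus m}.
\end{equation}
It is constant on $G_w$-orbits, because $G_w$ preserves $W_{w_1}$.

\begin{theorem}\label{main}
Let $n\ge1$. Let $\mathcal S_n$ be the set of reduced pairs $(F,w)$ such that $F\in\Mat_n(R)$ is admissible, $w_1\le\dots\le w_n$, $\Delta_{t_\alpha}(F,w)\ne0$, and \eqref{eq-rank} holds.
\begin{enumerate}
\item[(i)] Up to isomorphism, the simple $U(\mathfrak h)$-free modules of rank $n$ and central character $(2\alpha-1)^2$ are exactly the modules $M(F)$ with $(F,w)\in\mathcal S_n$.
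\item[(ii)] For $(F,w),(F',w')\in\mathcal S_n$, the following are equivalent:
\begin{enumerate}
\item[(a)] $M(F)\simeq M(F')$;
\item[(b)] $w=w'$ and $F'=P^{-1}FP^+$ for some $P\in G_w$;
\item[(c)] $\cL(F,w)=\cL(F',w')$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{exist}, Lemma~\ref{lem-quot} and Proposition~\ref{irred}. In (ii), Proposition~\ref{iso} shows that (a) implies (b), and we have seen that (b) implies (c). Assume (c). By \eqref{eq-L} we may identify $V(F)$ with $V(F')$. Then $M(F)$ and $M(F')$ are simple $\mathfrak{sl}(2)$-submodules of rank $n$ in the same $n$-dimensional space. Their intersection is nonzero, so they are equal.
\end{proof}

\begin{remark}
The largest degree $\lambda$ of an eigenvalue of $F^w$ is an invariant of the module. By Lemma~\ref{lem-red} it equals $\deg F^w$, so $\deg F_{ij}\le\lambda+w_j-w_i$. Thus, for fixed $w$ and $\lambda$, the matrices in Theorem~\ref{main} lie in a finite-dimensional space.
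\end{remark}

\subsection{Pairs of matrices}
The orbit problem left in Theorem~\ref{main} cannot be avoided, even for modules of scalar type. For $A,B\in\Mat_m(\C)$ put
\[
H=h^3I+hA+B,\qquad K_{A,B}=\begin{pmatrix}H&I\\-I&0\end{pmatrix}\in\GL_{2m}(R).
\]

\begin{proposition}\label{wild}
The module $M(K_{A,B})$ is simple if and only if $A$ and $B$ have no common invariant subspace other than $0$ and $\C^m$. Two such modules are isomorphic if and only if the pairs are simultaneously conjugate.
\end{proposition}

\begin{proof}
Write $K=K_{A,B}$. We have
\[
K=\begin{pmatrix}I&0\\-H^{-1}&I\end{pmatrix}\begin{pmatrix}H&0\\0&H^{-1}\end{pmatrix}\begin{pmatrix}I&H^{-1}\\0&I\end{pmatrix}.
\]
So $K$ is conjugate under $\GL_{2m}(\cO)$ to $\diag(h^3I,h^{-3}I)(I+O(h^{-2}))$, and $(K,0)$ is reduced. Isomorphisms are therefore constant matrices. Comparing the coefficients of $h^3$, $h$ and $1$ shows that they are the matrices $\diag(P,P)$, where $P$ conjugates one pair to the other.

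Let $V'\ne0$ be a submodule of $V(K)$, and choose a basis of $V'\cap R^{2m}$ and $(F',w')$ as in the proof of Proposition~\ref{irred}. Here $\det F'$ is constant, so $\sum w_j'=0$. By Proposition~\ref{hom} the $j$-th basis vector has degree at most $w_j'$. Hence $w'=0$ and the basis is constant. Its span over $\C$ is invariant under all coefficients of $K$, so it has the form $E\oplus E$ with $E$ invariant under $A$ and $B$. Conversely, every such $E$ gives a submodule. Finally, \eqref{eq-rank} holds because $K$ is invertible at every point.
\end{proof}

\section{Standard form for regular matrices}\label{s-std}

Call $F\in\GL_n(\C(h))$ \emph{regular} if it is $\sigma^{-1}$-similar over $\Bbbk$ to a diagonal matrix whose entries have pairwise distinct leading terms. We order the leading terms $ch^k$ lexicographically by $(k,\re c,\im c)$, and denote this order by $\succ$.

\begin{lemma}\label{lem-reg}
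Let $(F,w)$ be reduced. If the eigenvalues of $F^w$ have integer degrees and pairwise distinct leading terms, then $F$ is regular.
\end{lemma}

\begin{proof}
By Lemmas~\ref{rigid} and~\ref{lem-red}, the series $g$ in Theorem~\ref{formal}, counted with the sizes of their blocks, have the same leading terms as the eigenvalues. So $D=Y^{-1}FY^+$ is diagonal for some $Y$, and $\gamma$ fixes the leading terms of its entries. The matrix $C=Y^{-1}\gamma(Y)$ satisfies $DC^+=C\gamma(D)$, so it is diagonal by \eqref{eq-res}. Dividing each column of $Y$ by one of its nonzero entries makes $Y$ invariant under $\gamma$ and preserves the leading terms in $D$.
\end{proof}

\begin{definition}\label{def-std}
A matrix $F\in\GL_n(\C(h))$ is \emph{standard} if it has a Gauss decomposition $F=LDU$, with $L$ lower and $U$ upper unitriangular and $D=\diag(d_1,\dots,d_n)$, such that the leading terms of $d_1,\dots,d_n$ strictly decrease and, for $w_i=\rho(d_i)$,
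\begin{align*}
\deg U_{ij}&\le\min(-1,\,w_j-w_i)\qquad(i<j),\\
\deg L_{ij}&<\min(0,\,w_j-w_i)\qquad(i>j).
\end{align*}
\end{definition}

The entries of $L$, $D$ and $U$ are quotients of minors of $F$, so these conditions can be read off directly. In this section $w$ need not be monotone.

For $w\in\R^n$, let $\mathfrak n_w$ be the space of all $Z\in\Mat_n(\Bbbk)$ with $\deg Z_{ii}\le-2$ whose entries above and below the diagonal satisfy the bounds imposed on $U$ and $L$. This space is closed under products, limits and the shift. Hence $\Gamma_w=I+\mathfrak n_w$ is a group. Let $\Gamma_l$, $\Gamma_0$ and $\Gamma_u$ be its lower unitriangular, diagonal and upper unitriangular subgroups. Gaussian elimination gives $\Gamma_w=\Gamma_l\Gamma_0\Gamma_u$. Multiplication by $\Gamma_0$ changes neither the leading terms nor the values of $\res$ on the entries of a diagonal matrix.

\begin{lemma}\label{lem-std}
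A matrix $F$ is standard with weights $w$ if and only if $F=T^{-1}\tilde DT^+$, where $T\in\Gamma_w$ and $\tilde D=\diag(g_1,\dots,g_n)\in\GL_n(\Bbbk)$ has strictly decreasing leading terms and $\rho(g_i)=w_i$. In this case $\tilde D\in D\Gamma_0$, the matrix $F$ is regular, and $(F,w)$ is reduced.
\end{lemma}

\begin{proof}
Since the degrees of the $g_i$ are nonincreasing, we have $\Gamma_u\tilde D\subset\tilde D\Gamma_u$ and $\tilde D\Gamma_l\subset\Gamma_l\tilde D$. Therefore $\Gamma_w\tilde D\Gamma_w=\Gamma_l\tilde D\Gamma_0\Gamma_u$. This proves the ``if'' part and the relation between $D$ and $\tilde D$.

Let $F=LDU$ be standard. Then $L^{-1}FL^+=D(I+Z)$ with $Z\in\mathfrak n_w$. Let $Z_0$ be the diagonal part of $Z$, and $Z_1=Z-Z_0$. For $i\ne j$ we have $\deg(d_j/d_i-1)\ge0$. So the matrix $S$ with zero diagonal and $S_{ij}=Z_{ij}/(d_j/d_i-1)$ lies in $\mathfrak n_w$, and $\deg S\le\deg Z_1$. As in \eqref{eq-iter},
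\begin{gather*}
(I+S)^{-1}D(I+Z)(I+S^+)=D(I+\tilde Z),\\
\tilde Z=(I+S+Z_1)^{-1}(Z_0+ZS^++S^+-S).
\end{gather*}
Here $\tilde Z\in\mathfrak n_w$ and $\deg(\tilde Z-Z_0)\le\deg Z_1-1$. Iteration converges and gives $T$ and $\tilde D$. Finally, $h^wTh^{-w}\in\GL_n(\cO)$ and $h^w\tilde D(h+1)^{-w}$ is normal, so $(F,w)$ is reduced.
\end{proof}

\begin{theorem}\label{thm-std}
Every regular matrix is $\sigma^{-1}$-similar over $R$ to a standard matrix. Two standard matrices are $\sigma^{-1}$-similar over $R$ if and only if they are conjugate by a constant diagonal matrix.
\end{theorem}

\begin{proof}
Let $F$ be regular. Choose a basis $y_1,\dots,y_n$ of $\Bbbk^n$ with $Fy_i^+=g_iy_i$, where the leading terms of the $g_i$ strictly decrease. Order the monomials $h^ky_i$, $k\in\Z$, lexicographically by $(k+\rho(g_i),i)$. Every nonzero vector has a largest monomial. For nonzero vectors of $R^n$ these leading monomials are bounded below, so they form a well-ordered set.

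Start with any basis of $R^n$. If two of its vectors have leading monomials with the same index $i$, we lower one of these monomials by subtracting a multiple of the other vector. This process stops, and gives a basis $p_1,\dots,p_n$ with leading monomials $h^{k_j}y_j$. Only finitely many monomials $h^ky_i$ with $k\ge k_i$ lie below $h^{k_j}y_j$. We remove those with $i\ne j$ from $p_j$, from the top down, by subtracting multiples of the $p_i$. Now
\[
p_j=u_jy_j+\sum_{i\ne j}u_{ij}y_i,\qquad \deg u_j=k_j,\quad\deg u_{ij}<k_i .
\]
Put $w_j=k_j+\rho(g_j)$. The matrix $T$ that expresses the $p_j$ in the basis $u_iy_i$ has entries $T_{jj}=1$ and $T_{ij}=u_{ij}/u_i$. By the definition of the order, $T\in\Gamma_w$. In the basis $p_j$ the matrix of $f$ is $T^{-1}\diag(g_iu_i^+/u_i)\,T^+$, which is standard by \eqref{eq-res} and Lemma~\ref{lem-std}.

Next let $F=T^{-1}\tilde DT^+$ and $F'=T'^{-1}\tilde D'T'^+$ be standard, with weights $w$ and $w'$, and let $F'=P^{-1}FP^+$ with $P\in\GL_n(R)$. The matrix $C=TPT'^{-1}$ satisfies $\tilde DC^+=C\tilde D'$. Comparing leading terms shows that $C$ is diagonal, and \eqref{eq-res} gives $\deg C_{ii}=w_i'-w_i$. The matrices $h^wTh^{-w}$ and $h^{w'}T'h^{-w'}$ are upper unitriangular modulo the maximal ideal of $\cO$. Hence $\deg P_{ii}=w_i'-w_i$, so these numbers are nonnegative. Their sum is $\deg\det C=0$, and so $w=w'$. Thus $P=T^{-1}CT'$ is a constant diagonal matrix plus $O(h^{-1})$. Since $P$ is polynomial, it is constant and diagonal. The converse is clear.
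\end{proof}

\begin{corollary}\label{cor-sub}
Let $F$ be standard, and let $F'$ be the matrix of $f$ on a submodule of $V(F)$ of dimension $r$. Then there is a set $J$ of $r$ indices with
\[
\deg\det F'=\sum_{i\in J}\deg d_i,\qquad \res\det F'\in\sum_{i\in J}\res d_i+\Z .
\]
In particular, an admissible standard matrix is irreducible if no proper nonempty $J$ satisfies $0\le\sum_{i\in J}\deg d_i\le2|J|$.
\end{corollary}

\begin{proof}
Over $\Bbbk$, the module $V(F)$ is a direct sum of pairwise nonisomorphic difference modules of dimension $1$. So every submodule is a partial sum, and $\det F'=(u^+/u)\prod_{i\in J}g_i$ for some $J$ and some $u\in\Bbbk^*$. Now apply \eqref{eq-res}. If $F$ is admissible, we can choose the basis so that $F'$ is admissible, and then $\det F'$ divides $\chi^r$.
\end{proof}

\section{Simple modules of rank 2}\label{s-two}

By the Smith form, an admissible matrix of size $2$ can be written uniquely as $F=qA$, where $q$ is monic and $A$ has coprime entries. Then $\det A\in\C^*p$ for a monic $p$ with $qp\mid\chi$. Conversely, all such matrices $qA$ are admissible. The polynomials $q$ and $p$ are invariants of $M(F)$, and scalar type means $p=1$.

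Put $x=h$ if $p=1$, $x=p$ if $\deg p=1$, and $x=h+\frac12$ if $p=\chi$. With $\mu=\alpha-\frac12$, we then have
\[
p=1,\qquad p=x,\qquad\text{or}\qquad p=x^2-\mu^2 .
\]
Translations commute with $\sigma$, so we may apply the preceding sections with $x$ in place of $h$. We do so throughout this section. In particular, $\rho(p)=0$.

\begin{definition}\label{def-list}
Let $\mathcal N_p$ consist of the following matrices.
\begin{enumerate}
\item[(I)] For every $p$: the matrices $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ with coprime entries in $R$ and $ad-bc\in\C^*p$, where $a=a_0x^\ell+a_1x^{\ell-1}+\cdots$ has degree $\ell>\frac12\deg p$, $b\ne0$, $c$ is monic, $\deg b<\ell$, $\deg c<\ell$, and
\[
\deg c-\ell<2\re(a_1/a_0)\le\ell-\deg b .
\]
\item[(II)] For $\deg p=1$: the matrices $\begin{pmatrix}\beta&-\xi x\\1&0\end{pmatrix}$ with $\xi\in\C^*$ and $\beta\in\C$.
\item[(III)] For $p=\chi$: the matrices
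\[
\begin{pmatrix}\xi_1(x+\beta)&\xi_1\xi_2(\mu^2-\beta^2)\\1&\xi_2(x-\beta)\end{pmatrix}
\]
with $\xi_1\succ\xi_2$ in $\C^*$, $-\frac12<\re\beta\le\frac12$, and $\beta+\mu,\ \beta-\mu\notin\Z$.
\item[(IV)] For $p=\chi$: the matrices $\xi\begin{pmatrix}x+\beta&\beta x+\mu^2\\1&x\end{pmatrix}$ with $\xi,\beta\in\C^*$.
\end{enumerate}
\end{definition}

To generate (I), choose $a$, $c$ and $\kappa\in\C^*$, solve $bc\equiv-\kappa p \pmod a$ with $\deg b<\ell$, put $d=(bc+\kappa p)/a$, and keep the matrix if it satisfies the remaining conditions. The solution $b$ exists and is unique when $a$ and $c$ are coprime.

\begin{proposition}\label{prop-two}
Every matrix in $\mathcal N_p$ is irreducible. Every irreducible $A\in\Mat_2(R)$ with coprime entries and $\det A\in\C^*p$ is $\sigma^{-1}$-similar over $R$ to exactly one matrix in $\mathcal N_p$.
\end{proposition}

\begin{proof}
Write $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $\det A=\kappa p$. The matrix $A$ is reducible if and only if
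\begin{equation}\label{eq-line}
Av^+=rv
\end{equation}
for some $v\in R^2$ with coprime entries and some divisor $r$ of $p$ in $R$. In particular, an irreducible $A$ has $bc\neq0$.

\smallskip\noindent\textbf{Case 1: $A$ is regular.}
By Theorem~\ref{thm-std} we may take $A$ standard. Assume $bc\ne0$. Then there is exactly one standard matrix in the class with $c$ monic. Its Gauss decomposition has
\[
d_1=a,\qquad d_2=\kappa p/a,\qquad L_{21}=c/a,\qquad U_{12}=b/a,
\]
and $w_1=-w_2=\rho(a)$. So the inequalities of Definition~\ref{def-std} are those displayed in (I), together with $\deg b,\deg c<\ell=\deg a$. The ordering of $d_1$ and $d_2$ gives $2\ell\ge\deg p$. It remains to decide which of these matrices are irreducible.

\emph{Suppose $2\ell>\deg p$.} Then $A$ is in (I), and $\deg d<\ell$. Assume \eqref{eq-line}. By Corollary~\ref{cor-sub}, $\deg r$ is $\ell$ or $\deg p-\ell$, so $\ell\le\deg p$. As $\deg p\le2$, this forces $\ell=\deg p$ and $r\in\C^*\cup\C^*p$. Thus $\rho(r)=0$, and the pair $(r,0)$ of size $1$ is reduced. Proposition~\ref{hom} gives $\deg v_1\le-w_1$ and $\deg v_2\le w_1$. Both entries of $v$ are nonzero because $bc\ne0$, so $v$ is constant. Now the first row of \eqref{eq-line} gives $\deg r=\ell$, and the second gives $\deg r<\ell$. Hence $A$ is irreducible.

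\emph{Suppose $2\ell=\deg p$.} Since $b\ne0$, we have $\ell=1$ and $p=\chi$, and $b$ and $c$ are constant. The equation $ad-bc=\kappa p$ shows that $A$ is as in (III), except possibly for the condition $\beta\pm\mu\notin\Z$. If \eqref{eq-line} holds, Corollary~\ref{cor-sub} gives $r\in\C^*(x\pm\mu)$ and then $\beta\in\pm\mu+\Z$.

Conversely, let $\beta=s-j$ with $s=\pm\mu$ and $j\in\Z$. Here $j\ne0$, since $b\ne0$. If $j>0$, the linear map $v\mapsto Av^+-\xi_1(x+s)v$ sends
\[
\{\deg v_1\le j,\ \deg v_2\le j-1\}\quad\text{to}\quad\{\deg v_1\le j-1,\ \deg v_2\le j\},
\]
because the coefficient of $x^j$ in the first entry is a multiple of $j+\beta-s=0$. The two spaces have the same dimension. The map is not onto, since its values at $x=-s$ lie in the image of the singular matrix $A|_{x=-s}$. So it has a kernel, and $A$ is reducible. If $j<0$, argue in the same way with $v\mapsto Av^+-\xi_2(x-s)v$, with $|j|$ in place of $j$ and with the two spaces interchanged.

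\smallskip\noindent\textbf{Case 2: $A$ is irreducible and not regular.}
Take $(A,w)$ reduced with $w_1\le w_2$. The eigenvalues of $A^w$ are the roots of a quadratic polynomial over $\Bbbk$, and their degrees add up to $\deg p$. By Lemma~\ref{lem-reg} there are two possibilities.

\emph{An eigenvalue has nonintegral degree.} Then the eigenvalues are conjugate over $\Bbbk$, so $p=x$ and both have degree $\frac12$. By Lemma~\ref{lem-red}, $\deg A^w=\frac12$. Hence $a$, $c$ and $d$ are constant, with $c\ne0$. Conjugation by a constant upper triangular matrix makes $c=1$ and $d=0$, which gives (II).

\emph{The eigenvalues have the same leading term $\xi x^k$, with $k\in\Z$.} Then $2k=\deg p$, and $A^w=\xi x^k(I+o(1))$ by Lemma~\ref{lem-red}. In particular $0\le\deg c<k+w_1-w_2$. So $k=1$, $c$ is constant, and $w_2-w_1<1$. It follows that $a-\xi x$ and $d-\xi x$ are constant and that $\deg b\le1$. Conjugation by a constant upper triangular matrix makes $c=\xi$ and $d=\xi x$. The determinant then shows that $A$ is as in (IV), with $\beta\in\C$. If $\beta=0$, then $A-\xi xI$ is constant and $A$ is reducible. So $\beta\ne0$.

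\smallskip
It remains to show that the matrices in (II) and (IV) are irreducible, not regular, and pairwise not $\sigma^{-1}$-similar. For such a matrix and $w=(-\frac14,\frac14)$ we have
\[
A^w=sI+x^{1/2}(B+o(1)),
\]
where $s=0$ in (II), $s=\xi x$ in (IV), and $B$ is constant, antidiagonal and invertible. The eigenvalues are
\[
\zeta_\pm=s\pm\sqrt{-\det B}\;x^{1/2}+o(x^{1/2}).
\]
They are not $\approx$ to each other or to any element of $\Bbbk$. The spectral projections $(A^w-\zeta_\mp I)/(\zeta_\pm-\zeta_\mp)$ have degree $0$. Also $\gamma$ interchanges $\zeta_+$ and $\zeta_-$, so $2\rho(\zeta_\pm)=\rho(\det A^w)=0$. Hence $(A,w)$ is reduced.

By Lemma~\ref{rigid}, an equation $Av^+=rv$ with $r\in\Bbbk$ and $v\ne0$ would give $r\approx\zeta_+$ or $r\approx\zeta_-$. So $A$ is irreducible and not regular. Finally, $G_w$ consists of constant matrices. By Proposition~\ref{iso} the trace and determinant of $A$ are invariants, and they determine $\xi$ and $\beta$.
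\end{proof}

\begin{theorem}\label{thm-rank2}
Up to isomorphism, the simple $U(\mathfrak h)$-free modules of rank $2$ and central character $(2\alpha-1)^2$ are exactly the modules $M(qA)$, where $q$ and $p$ are monic, $qp\mid\chi$ and $A\in\mathcal N_p$, subject to the following restriction. If $2\alpha-1\in\Z_{\ge1}$, then one of these conditions holds:
\begin{enumerate}
\item[(a)] $h+\alpha$ divides $q$;
\item[(b)] $h-\alpha+1$ does not divide $qp$;
\item[(c)] $p=\chi$ and $A|_{h=-\alpha}\,A|_{h=1-\alpha}\cdots A|_{h=\alpha-1}\ne0$.
\end{enumerate}
Distinct triples $(q,p,A)$ give nonisomorphic modules.
\end{theorem}

\begin{proof}
The scalar factor $q$ affects neither irreducibility nor $\sigma^{-1}$-similarity. By Proposition~\ref{prop-two} and Lemma~\ref{lem-quot}, we only need to check \eqref{eq-rank} for $F=qA$ when $2\alpha-1\in\Z_{\ge1}$. In case (a) both ranks are $0$. In case (b) all factors after the first are invertible. If (a) and (b) fail, there are three possibilities.
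\begin{itemize}
\item If $q=h-\alpha+1$, then $F(\alpha-1)=0\ne F(-\alpha)$, and \eqref{eq-rank} fails.
\item If $q=1$ and $p=h-\alpha+1$, then $F(-\alpha)$ is invertible and $F(\alpha-1)$ is not, so \eqref{eq-rank} fails.
\item If $q=1$ and $p=\chi$, then $F(-\alpha)$ has rank $1$, and \eqref{eq-rank} is (c).\qedhere
\end{itemize}
\end{proof}

\begin{remark}
For $p=1$ only family (I) occurs. It selects one representative from each orbit of the group $\C^*\rtimes\Z$ in the isomorphism theorem of \cite{GNZ1}, and the only excluded case is $q=h-\alpha+1$ with $2\alpha-1\in\Z_{\ge1}$, as in that paper.
\end{remark}

\section{Torsion-free modules}\label{s-tf}

We recall Block's theorem \cite{Bl}; see also \cite[Chapter~6]{Ma}. Every simple $\cB$-module is of the form $V(F)$. Taking its socle over $\mathfrak{sl}(2)$ gives a bijection from the isomorphism classes of simple $\cB$-modules to those of simple $R$-torsion-free modules with central character $(2\alpha-1)^2$. The rank of the socle is the size of $F$.

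Call $F\in\GL_n(\C(h))$ \emph{confined} if all poles of $F$ and $F^{-1}$ lie in the strip $\Sigma=\{0\le\re z<1\}$. Moving singularities into a strip is the normalization used in \cite{GKM,MX}. The lattices in the next proof are the familiar ones transported from $\pm\infty$; compare \cite{HC}.

\begin{lemma}\label{strip}
Every $F\in\GL_n(\C(h))$ is $\sigma^{-1}$-similar over $\C(h)$ to a confined matrix. If $F$ and $P^{-1}FP^+$ are confined and $P\in\GL_n(\C(h))$, then $P\in\GL_n(R)$.
\end{lemma}

\begin{proof}
Let $R_z$ be the local ring of $R$ at $z$. We have $fR_{z+1}^n=R_z^n$ for all but finitely many $z$. For $k$ large, put $\Lambda_z=f^kR^n_{z+k}$ if $\re z\ge1$, and $\Lambda_z=f^{-k}R^n_{z-k}$ if $\re z<1$. These lattices do not depend on $k$, and all but finitely many of them equal $R_z^n$. So they are the localizations of a free $R$-submodule of rank $n$. Since $f\Lambda_{z+1}=\Lambda_z$ for $z\notin\Sigma$, the matrix of $f$ in a basis of this submodule is confined.

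For the second assertion, let $\mathcal Z$ be the finite set of poles of $P$ and $P^{-1}$. If $z\notin\Sigma$, then $z\in\mathcal Z$ if and only if $z+1\in\mathcal Z$. A point $z\in\mathcal Z$ would give $z+\Z_{\ge0}\subset\mathcal Z$ if $\re z\ge1$, and $z-\Z_{\ge0}\subset\mathcal Z$ otherwise. So $\mathcal Z$ is empty.
\end{proof}

\begin{theorem}\label{thm-tf}
The isomorphism classes of simple $R$-torsion-free modules of rank $n$ and central character $(2\alpha-1)^2$ are in bijection with the $G_w$-orbits of reduced pairs $(F,w)$ such that $F\in\GL_n(\C(h))$ is confined, $w_1\le\dots\le w_n$, and $\Delta_t(F,w)\ne0$, with $t$ as in Proposition~\ref{irred}. The operator $\cL(F,w)$ is a complete invariant.
\end{theorem}

\begin{proof}
Similarity over $R$ preserves confined matrices. So the first assertion follows from Block's theorem, Lemma~\ref{strip}, and Propositions~\ref{exist}, \ref{irred} and~\ref{iso}. The second follows from \eqref{eq-L}.
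\end{proof}

\begin{remark}
This also selects a representative in each of Block's similarity classes. For $(F,w)$ as in Theorem~\ref{thm-tf} and $v\in W_{w_1}$, put $C(v)=\det(v,fv,\dots,f^{n-1}v)$. By Lemma~\ref{dense}, $C(v)\ne0$ for $v\ne0$. These values lie in a finite-dimensional space, so their degrees have a minimum $k$. The coefficients of $C(v)\in\Bbbk$ are forms of degree $n$ in $v$. Hence the lines on which $\deg C(v)=k$ form a projective variety on which the coefficient of $h^k$ has no zero, and such a variety is finite.

The monic operators of degree $n$ annihilating these lines form a finite set of irreducible operators. The set depends only on the module, because $G_w$ preserves $W_{w_1}$ and its elements have constant determinant. It has one element if $w_1<w_2$. In general, take its least element for a total order on $\cB$ fixed in advance.
\end{remark}

\end{document}
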